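\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathbb X}\newcommand{\OO}{\mathcal O}\newcommand{\HH}{\mathcal H}
\newcommand{\mk}{\mathfrak}\newcommand{\wt}{\widetilde}\newcommand{\Nm}{\mathbf N}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\epsilon}
\newcommand{\mint}{\times\hspace{-0.16in}\int}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{The $p$-adic invariants of Chapdelaine and Dasgupta\\ as lines and points modulo $f$}
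\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a real quadratic field $K$, an inert prime $p$ and a modulus $f$, Chapdelaine and Dasgupta have each defined a family of elements of $K_p^\times$, written $u_C$ and $u_D$. A theorem stated by Chapdelaine says that, for the maximal order, $u_C^{\varphi(f)}$ lies in the group generated by the $u_D$, that $u_D^{12}$ lies in the group generated by the $u_C$, and that these relations respect Shimura reciprocity. We show by an example that the second assertion is false. We give a short proof of the theorem with $12$ replaced by $12f^2/\rad(f)$, for ideals prime to $f$; in the example no smaller multiple of $12$ works. The proof identifies $u_D^{12}$ and $u_C$ with the values of one homomorphism on the points and on the lines of a plane over $\ZZ/f\ZZ$.
\end{abstract}

\tableofcontents

\section{Introduction}

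Throughout, $K\subset\mathbb R$ is a real quadratic field with discriminant $d_K$ and ring of integers $\OO_K$, and $p$ is a rational prime that stays prime in $K$. We write $K_p$ for the completion at $p$ and $O_p$ for its ring of integers. We fix a positive integer $N$ prime to $d_K$, an ideal $\mk N$ with $\OO_K/\mk N\simeq\ZZ/N\ZZ$, and a positive integer $f$ prime to $pNd_K$.

Darmon and Dasgupta \cite{DD} used periods of Eisenstein series to produce elements of $K_p^\times$, which they expected to be $p$-units of narrow ring class fields. Chapdelaine \cite{Ch09} added a level structure modulo $f$ in order to reach ray class fields. His invariant $u_{C,\delta}(r,\tau)$ depends on a class $r\in\ZZ/f\ZZ$, a number $\tau\in K\setminus\QQ$, and a \emph{good divisor} $\delta$, which is a certain function on $\ZZ/f\ZZ$. Dasgupta \cite{Das} started instead from Shintani zeta functions, and obtained an invariant $u_{D,\delta}(\mk b)$ of modulus $f$ attached to an ideal $\mk b$. These invariants are said to be \emph{relative to} the order of $\ZZ+\tau\ZZ$, respectively of $\mk b$. The ideals of $K$ act on each family, and the Shimura reciprocity laws predict that this action is the Galois action. Section \ref{inv} contains the definitions.

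The two families are compared in \cite{Ch10}. Theorem 1.1 of that paper makes three assertions about the invariants relative to $\OO_K$:
\begin{enumerate}
\item[(A)] each $u_C^{\varphi(f)}$ is a product of powers of invariants $u_D$;
\item[(B)] each $u_D^{12}$ is a product of powers of invariants $u_C$;
\item[(C)] these relations are compatible with the two reciprocity laws.
\end{enumerate}
\emph{Assertion {\rm(B)} is false}, so that theorem cannot be proved as it stands. We prove (A), a corrected form of (B), and (C) for both. Put
\[
\kappa=f^2/\rad(f),
\]
where $\rad(f)$ is the product of the primes dividing $f$. Thus $\kappa=f$ if $f$ is square-free.

\begin{Th}\label{main}
Consider the invariants relative to $\OO_K$ attached to the good divisors of the triple $(p,f,N)$.
\begin{enumerate}
\item[$(1)$] Each $u_{C,\delta}(r,\tau)^{\varphi(f)}$ lies in the group generated by the $u_D^{12}$.
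\item[$(2)$] Each $u_{D,\delta}(\mk b)^{12\kappa h(\mk b)}$ lies in the group generated by the $u_C$. Here $h(\mk b)$ is a unit index, equal to $1$ when $\mk b$ is prime to $f$.
\item[$(3)$] If $\delta$ is supported on $(\ZZ/f\ZZ)^\times$, then {\rm(1)} and {\rm(2)} only require invariants with the same divisor $\delta$, and the exponent $\varphi(f)$ may be omitted.
\item[$(4)$] All these relations are compatible with the reciprocity laws.
\end{enumerate}
\end{Th}

\begin{Th}\label{counter}
Let $K=\QQ(\sqrt2)$ and $(p,f,N)=(11,5,31)$. Let $u$ be Dasgupta's invariant for the ideal $\OO_K$ and the modulus $5$, smoothed at the conjugate of $\mk N$. Then $\ord_p(u)=6$, while $5$ divides $\ord_p u_{C,\delta}(r,\tau)$ for every good divisor $\delta$ and every pair $(r,\tau)$ relative to $\OO_K$. The element $u^{12k}$ lies in the group generated by these $u_C$ if and only if $5\mid k$.
\end{Th}

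Theorem \ref{precise} gives the relations explicitly, for any order of conductor prime to $pN$. We do not claim that $\kappa$ is optimal for every $f$. Three normalizations in \cite{Ch10} have to be made consistent, and Remark \ref{conv} says how we do this. Theorem \ref{counter} does not depend on them.

Here is the idea of the proof. To a lattice $L\subset K$ we attach a homomorphism $J_L$ from a group of functions on the finite plane $L/fL$ to $K_p^\times$. The invariants $u_D$ come from the \emph{points} of this plane. A change of variables shows that the invariants $u_C$ come from its \emph{lines}. A line is a sum of points, which gives (1). Conversely, $\kappa$ times a point is an integral combination of lines, which gives (2). An ideal $\mk a$ replaces $L$ by $\mk a^{-1}L$ and leaves the plane alone, which gives (4). In \cite{Ch10} the comparison is made on a second order, reached by an Atkin--Lehner involution, and is brought back by distribution relations between orders. We need neither these relations nor the class groups of non-maximal orders. Apart from standard algebraic number theory, we quote only Shintani's formula at $s=0$ and the trivial zeros of Hecke $L$-functions.

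The closest earlier work is \cite{Ch10} and its model \cite{Das}. The comparison of Dedekind sums with Shintani values and the argument for independence of the fundamental domain are due to Dasgupta \cite[\S\S5, 8]{Das}. The proof of integrality by additive characters is that of Cassou-Nogu\`es \cite{CN}, as used in \cite[\S6]{Das}. Test functions, and cones whose edges have weight $\frac12$, come from the theory of Shintani cocycles \cite{Sol,Ste}. Lemma \ref{radon} is a case of a norm relation that goes back to Funakura \cite{Fun}; see \cite[\S2]{BFHP}. We include proofs of all of these in the form needed. Among later comparison theorems, \cite{DHS} identifies Dasgupta's formula with two cohomological formulas, and \cite{Sim} relates the measures of \cite{DD} to the Dedekind--Rademacher cocycle. We know of no other treatment of (A)--(C).

\section{Notation: lattices, units and divisors}

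Let $\sigma$ be the conjugation of $K$, let $\Nm(x)=xx^\sigma$, and write $x\gg0$ if $x$ is totally positive. We put $\Lambda_\rho=\ZZ+\rho\ZZ$ and write $\one_X$ for the indicator function of $X$. The letter $\OO$ denotes an order of conductor prime to $pN$. The totally positive units in $1+f\OO$ have a generator $\eps_\OO>1$. An ideal $\mk a\subseteq\OO_K$ prime to the conductor of $\End(L)$ acts on a lattice $L\subset K$ through $\mk a\cap\End(L)$.

\begin{Def}
A lattice $L\subset K$ is \emph{admissible} if $L\otimes\ZZ_p=O_p$ and the conductor of $\End(L)$ is prime to $N$. Then $L/\mk N^\sigma L$ is cyclic of order $N$. For $d\mid N$, let $L_d\subseteq L$ be the lattice containing $\mk N^\sigma L$ with index $d$. An element $w\gg0$ is \emph{regular} for $L$ if some positive rational multiple of $w$ lies in $L$ and generates $L/L_1$.
\end{Def}

Let $\HH^\OO$ be the set of $\tau\in K$ with $\tau>\tau^\sigma>0$, $\End(\Lambda_\tau)=\OO$ and $\mk N\Lambda_\tau=\Lambda_{N\tau}$. The last condition is equivalent to $\mk N^\sigma\Lambda_{N\tau}=N\Lambda_\tau$. For such $\tau$ the lattice $L=\Lambda_{N\tau}$ is admissible, because $L\otimes\ZZ_p$ is a fractional ideal of $O_p$ in which $1$ is primitive. We have
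\begin{equation}\label{Ld}
L_d=\tfrac Nd\ZZ+N\tau\ZZ,
\end{equation}
so $1$ is regular for $L$. We put $\tau^*=-1/(fN\tau)$ and define
\[
\lambda_\tau:L\to\ZZ/f\ZZ,\qquad \lambda_\tau(x-yN\tau)=y\bmod f .
\]
Its kernel is $\Lambda_{fN\tau}$. We also regard it as a linear form on $L/fL$.

\begin{Lemma}\label{realize}
Let $L$ be admissible with $\End(L)=\OO$, and let $M\subseteq L$ satisfy $L/M\simeq\ZZ/f\ZZ$. Then $L=w\Lambda_{N\tau}$ and $M=w\Lambda_{fN\tau}$ for some $\tau\in\HH^\OO$ and some $w\gg0$ that is a unit at $p$.
\end{Lemma}

\begin{proof}
By the Chinese remainder theorem, some $w\gg0$ in $L$ generates both cyclic groups $M/fL$ and $L/L_1$. Any integer dividing $w$ in $L$ is prime to $fN$, so we may take $w$ primitive. It is then a unit at $p$. Complete it to a basis $(w,w')$ of $L$. After changing the sign of $w'$ if necessary and adding a multiple of $w$, we have $w'\in L_1$ and $w'/w>(w'/w)^\sigma>0$. Then $M=\ZZ w+\ZZ fw'$ and $L_1=\ZZ Nw+\ZZ w'$. Take $\tau=w'/(Nw)$.
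\end{proof}

For $\rho\in K\setminus\QQ$, let $\eta_\rho=\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)$ be the generator, up to sign, of the stabilizer of $\rho$ in $\Gamma_1(f)$ for which $\eps_\rho:=c\rho+a'>1$.

\begin{Lemma}\label{units}
Let $\tau\in\HH^\OO$.
\begin{enumerate}
\item[$(1)$] $\eps_\tau$ generates the group of totally positive units of $\OO$ that preserve $\lambda_\tau$. In particular $\eps_\OO=\eps_\tau^{e(\tau)}$ for an integer $e(\tau)\ge1$.
\item[$(2)$] $\eps_{d\tau^*}=\eps_\tau$ for all $d\mid N$.
\item[$(3)$] If $f$ is prime to the discriminant of $\OO$, for instance if $\OO=\OO_K$, then $e(\tau)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Up to sign, the stabilizer of $\tau$ in $SL_2(\ZZ)$ consists of the matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)$ given by $\eps\tau=a\tau+b$ and $\eps=c\tau+a'$, where $\eps\gg0$ is a unit of $\OO$. Here $N\mid c$, since $\eps\in\Lambda_{N\tau}$. The matrix of $\eps$ for $d\tau$ is $\left(\begin{smallmatrix}a&bd\\c/d&a'\end{smallmatrix}\right)$. Whether it lies in $\Gamma_1(f)$ does not depend on $d\mid N$, and for $d=N$ this condition says that $\eps$ preserves $\lambda_\tau$. This proves (1) and $\eps_{d\tau}=\eps_\tau$. The map $\rho\mapsto-1/(f\rho)$ normalizes $\Gamma_1(f)$ and sends $(N/d)\tau$ to $d\tau^*$. As $\eps_\rho$ is the larger eigenvalue of $\eta_\rho$, (2) follows.

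Let $A\tau^2+B\tau+C=0$ with $A,B,C$ coprime integers. Then $(c,a'-a,-b)=k(A,B,C)$ with $k\in\ZZ$. If $\gamma\in\Gamma_1(f)$, then $f$ divides $kA$ and $kB$. If $f$ is prime to $B^2-4AC$, this forces $f\mid k$. Hence $\gamma\equiv1\pmod f$, which means $\eps\in1+f\OO$.
\end{proof}

Let $\Delta$ be the group of formal sums $\sum_{d\mid N}n(d)[d]$ with $n(d)\in\ZZ$ and $\sum n(d)d=0$. It is generated by the elements $[\ell d]-\ell[d]$ with $\ell$ prime and $\ell d\mid N$, since $[d]\equiv d[1]$ modulo these.

\begin{Def}
A function $\theta$ from a $\ZZ/f\ZZ$-module $V$ to $\Delta$ is \emph{good} if $\theta(pv)=\theta(v)$ for all $v$. A \emph{good divisor} is a good function $\delta$ on $\ZZ/f\ZZ$. We write $\delta(j)=\sum_dn(d,j)[d]$.
\end{Def}

This restates \cite[Definition 5.1]{Ch10}. A good divisor $\delta$ and a point $v\in V$ give the good function
\[
v_*\delta:V\to\Delta,\qquad x\mapsto\sum_{j\,:\,jv=x}\delta(j).
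\]
For $r\in\ZZ/f\ZZ$ we put $\delta_r=r_*\delta$. To a line $\lambda^{-1}(r)$, where $\lambda:V\to\ZZ/f\ZZ$ is linear and surjective, we attach the good function $\delta_r\circ\lambda$.

\section{Shintani zeta functions and integral measures}

A \emph{test function} on $K$ is a finite linear combination of indicator functions of cosets of lattices. For linearly independent $w_1,w_2\gg0$, let $R(w_1)$ and $S(w_1,w_2)$ be the indicator functions of the ray $\QQ_{>0}w_1$ and of the half-open sector $\QQ_{>0}w_1+\QQ_{\ge0}w_2$. If $W$ is a linear combination of such functions and $\phi$ is a test function, put
\[
Z(\phi,W)=\Big(\sum_{x\gg0}\phi(x)W(x)\Nm(x)^{-s}\Big)\Big|_{s=0}.
\]
By \cite[Proposition 1]{Shi} the series continues meromorphically and is regular at $0$. Moreover, if $w_1,w_2$ are periods of $\phi$, then
\begin{align}
Z(\phi,R(w_1))&=-\sum_{0<t\le1}\phi(tw_1)B_1(t),\label{ray}\\
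Z(\phi,S(w_1,w_2))&=\sum_{\substack{0<t_1\le1\\0\le t_2<1}}\phi(t_1w_1+t_2w_2)\Big(B_1(t_1)B_1(t_2)\label{sector}\\[-3mm]
&\hspace{2.5cm}+\tfrac14\Tr\big(\tfrac{w_1}{w_2}\big)B_2(t_1)+\tfrac14\Tr\big(\tfrac{w_2}{w_1}\big)B_2(t_2)\Big).\notag
\end{align}
Here $B_1(t)=t-\frac12$ and $B_2(t)=t^2-t+\frac16$, and the sums run over rational numbers.

For an admissible lattice $L$ and a good function $\theta=\sum_d\theta_d[d]$ on $L/fL$, we define a test function supported on $L$ by
\[
\phi_{L,\theta}(x)=\sum_{d\mid N}\theta_d(x\bmod fL)\,\one_{L_d}(x).
\]

\begin{Prop}\label{integral}
Let $U\subseteq O_p$ be compact open, let $\phi=\phi_{L,\theta}\one_U$, and let $w_1,w_2$ be regular for $L$. Then the terms with $B_2$ contribute nothing to \eqref{sector}, and $12Z(\phi,S(w_1,w_2))$ and $6Z(\phi,R(w_1))$ are integers.
\end{Prop}

\begin{proof}
Let $U$ be a union of cosets of $p^kO_p$. Every class of $L/fp^kL$ has a representative $z\in L_1$, and then $(z+fp^kL)\cap L_d=z+fp^kL_d$. Using the generators of $\Delta$, we reduce by linearity to
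\[
\phi=\one_{z+M}-\ell\,\one_{z+M'},\qquad M=fp^kL_{\ell d},\quad M'=fp^kL_d .
\]
By regularity we may rescale the $w_i$ so that they lie in $M\setminus M'$. Now $\phi=-\sum_\psi\phi_\psi$, where $\psi$ runs over the non-trivial characters of $M/M'\simeq\ZZ/\ell\ZZ$, and $\phi_\psi$ is supported on $z+M$ with $\phi_\psi(z+x)=\psi(x)$. We have $\phi_\psi(x+w_i)=\xi_i\phi_\psi(x)$ with $\xi_i=\psi(w_i)\ne1$. So $\phi_\psi$ sums to zero over a period of any line parallel to $w_1$ or $w_2$. This removes the terms with $B_2$.

Apply \eqref{ray} and \eqref{sector} with the periods $\ell w_i$, and use
\[
\sum_{n=0}^{\ell-1}\xi_i^nB_1\Big(\frac{t+n}\ell\Big)=\frac1{\xi_i-1}.
\]
As the characters $\psi$ are Galois conjugate, the two values of $Z$ take the form
\[
\Tr_{\QQ(\xi_1)/\QQ}\frac{\beta}{\xi_1-1}\qquad\text{and}\qquad\Tr_{\QQ(\xi_1)/\QQ}\frac{\beta'}{(\xi_1-1)(\xi_2-1)}
\]
with $\beta,\beta'\in\ZZ[\xi_1]$. The different of $\QQ(\xi_1)$ is $(\xi_1-1)^{\ell-2}$, so both are integers if $\ell\ge5$. If $\ell=3$ their denominators divide $3$. If $\ell=2$ they divide $2$ and $4$ respectively.
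\end{proof}

Let $\phi=\phi_{L,\theta}$, and let $W$ be a $\ZZ$-linear combination of functions $12S(w_1,w_2)$ and $6R(w_1)$ with regular $w_i$. Then $\nu(U)=Z(\phi\one_U,W)$ is a $\ZZ$-valued measure on $O_p$. We set
\[
J(\phi,W)=p^{\nu(O_p)}\mint_{O_p^\times}x\,d\nu(x)\in K_p^\times,
\]
where the integral is the limit of the Riemann products $\prod x_U^{\nu(U)}$. This is additive in $\phi$ and in $W$, with values written multiplicatively. For $\alpha\gg0$ and a function $F$ on $K$, put $F^\alpha(x)=F(x/\alpha)$.

\begin{Prop}\label{formal}
\begin{enumerate}
\item[$(1)$] $\nu(O_p^\times)=0$.
\item[$(2)$] If $\alpha\gg0$ is a unit at $p$, then $J(\phi^\alpha,W^\alpha)=J(\phi,W)$.
\item[$(3)$] Let $\eps>1$ be a totally positive unit that preserves $L$ and $\phi$. Then
\[
J_\eps(\phi):=J\big(\phi,12S(w,\eps w)\big)
\]
is the same for all regular $w$, and $J_{\eps^k}(\phi)=J_\eps(\phi)^k$ for $k\ge1$.
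\end{enumerate}
\end{Prop}

\begin{proof}
Scaling both arguments of $Z$ by $\alpha\gg0$ multiplies the series by $\Nm(\alpha)^{-s}$, so it does not change $Z$. Since $\theta$ is good, $\phi(px)=\phi(x)$ for $x\in K\cap O_p$. Also $W(px)=W(x)$. Hence $\nu(pO_p)=\nu(O_p)$, which is (1). In (2) the new measure is the image of $\nu$ under multiplication by $\alpha$, so the integral changes by the factor $\alpha^{\nu(O_p^\times)}=1$.

For (3), order the rays by their slopes $w/w^\sigma$. If $w'$ has larger slope than $w$, then
\[
S(w,\eps w)+S(\eps w,\eps w')=S(w,w')+S(w',\eps w').
\]
By (2), $12S(\eps w,\eps w')$ and $12S(w,w')$ give the same value of $J$, which proves the independence. The last formula follows by cutting $S(w,\eps^kw)$ into $k$ sectors.
\end{proof}

\begin{Def}
For $L$ admissible with $\End(L)=\OO$, put $J_L(\theta)=J_{\eps_\OO}(\phi_{L,\theta})$.
\end{Def}

Since $\eps_\OO$ acts trivially on $L/fL$, this defines a homomorphism from the group of all good functions on $L/fL$ to $K_p^\times$. By Proposition \ref{formal}(2), it is unchanged when $L$ and $\theta$ are scaled by an element $\alpha\gg0$ that is a unit at $p$.

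We also need a classical fact about signs.

\begin{Lemma}\label{signs}
Let $\phi$ be a test function invariant under a totally positive unit $\eps>1$, and let $w\gg0$. Then
\[
\Big(\sum_{x\in K^\times/\langle\eps\rangle}\phi(x)\frac{\sign\Nm(x)}{|\Nm(x)|^s}\Big)\Big|_{s=0}=4Z(\phi,S(w,\eps w)).
\]
\end{Lemma}

\begin{proof}
Replacing $\eps$ by $\eps^k$ multiplies both sides by $k$. So we may assume $\phi=\one_{z+\mk c}$, with $\mk c$ a fractional ideal of $\OO_K$. Let $\mk g=z\OO_K+\mk c$. The map $x\mapsto x\mk g^{-1}$ sends the elements of $z+\mk c$ with given signs, taken modulo $\eps$, onto the integral ideals of one narrow ray class modulo $\mk c\mk g^{-1}$. The size of the fibres is constant and independent of the signs. The four classes are $A,Ac_1,Ac_2,Ac_1c_2$, where $c_1,c_2$ are the classes of the two real places. By Hecke's functional equation \cite[VII.8]{Neu}, a ray class character $\chi$ of $K$ has $L(\chi,0)=0$ unless $\chi(c_1)=\chi(c_2)=-1$. Hence the partial zeta value at $0$ changes sign when the class is multiplied by $c_i$. The four quadrants therefore contribute equally, and the positive one contributes $Z(\phi,S(w,\eps w))$.
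\end{proof}

\section{The two $p$-adic invariants}\label{inv}

We fix a good divisor $\delta$ and recall the definitions of \cite[\S\S8--9]{Ch10}.

\subsection{The invariant $u_D$ and points}

Let $\mk b$ be an invertible integral ideal of $\OO$ prime to $pN$, and put $L=\mk b^{-1}$. Let $\eps_{\mk b}>1$ generate the group of totally positive units of $\OO$ lying in $1+fL$. Define $h(\mk b)$ by $\eps_\OO=\eps_{\mk b}^{h(\mk b)}$; it equals $1$ if $\mk b$ is prime to $f$.

\begin{Def}\label{defD}
Put $\nu(U)=\sum_{d,j}n(d,j)\,Z\big(\one_{(j+fL)\cap L_d\cap U},S(1,\eps_{\mk b})\big)$ and
\[
u_{D,\delta}(\mk b)=p^{\nu(O_p)}\mint_{O_p^\times}x\,d\nu(x).
\]
\end{Def}

If $N$ is prime to $6$, then $\nu$ is $\ZZ$-valued by the proof of Proposition \ref{integral}. In all cases $12\nu$ is $\ZZ$-valued, and $u_{D,\delta}(\mk b)^{12}$ means the same expression formed with $12\nu$. In other words,
\begin{equation}\label{D0}
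u_{D,\delta}(\mk b)^{12}=J_{\eps_{\mk b}}(\phi_{L,1_*\delta}).
\end{equation}

Now let $L$ be any admissible lattice with order $\OO$, and let $v\in L/fL$. By the Chinese remainder theorem, $v$ has a representative $z\gg0$ such that $\mk b_v:=zL^{-1}$ is prime to $pN$. Scaling \eqref{D0} by $z$ gives
\begin{equation}\label{D}
J_L(v_*\delta)=u_{D,\delta}(\mk b_v)^{12h(\mk b_v)}.
\end{equation}

\subsection{The invariant $u_C$ and lines}

Let $\tau\in\HH^\OO$ and let $(a,c)$ be the first column of $\eta_\tau$. Then $fN\mid c$ and $a-c\tau=\eps_\tau^{-1}$. Also $c>0$, since $c(\tau-\tau^\sigma)=\eps_\tau-\eps_\tau^{-1}$. Let $\wt B_1$ be the odd function of period $1$ that equals $B_1$ on $(0,1)$. Let $\XX=\ZZ_p^2\setminus p\ZZ_p^2$. For a ball $U=(x_0,y_0)+p^k\ZZ_p^2\subseteq\XX$ with $x_0,y_0\in\ZZ$, put
\begin{equation}\label{mu}
\wt\mu_\delta(U)=-12\sum_{d,j}n(d,j)\sum_{i\bmod c/(fd)}\wt B_1\Big(at-\frac{fdx_0}{p^k}\Big)\wt B_1(t),
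\quad t=\frac{fd}c\Big(i+\frac{y_0}{p^k}+\frac jf\Big).
\end{equation}
Let $\hat\zeta(j,\rho)$ be the value at $s=0$ of $\sum\sign\Nm(x)\,|\Nm(x)|^{-s}$, where $x$ runs over the non-zero elements of $j+f\Lambda_\rho$ modulo $\eps_\rho$.

\begin{Def}\label{defC}
For $r\in\ZZ/f\ZZ$ put $\zeta^*=\sum_{d,j}n(d,j)\,\hat\zeta\big(-rj,\frac Nd\tau^*\big)$ and
\[
u_{C,\delta}(r,\tau)=p^{3\zeta^*}\mint_{\XX}(x-\tau y)\,d\wt\mu_{\delta_r}(x,y).
\]
\end{Def}

This is additive in $\delta$, and $u_{C,\delta}(r,\tau)=u_{C,\delta_r}(1,\tau)$. The next proof shows in passing that $\wt\mu_\delta$ is a $\ZZ$-valued measure and that $3\zeta^*\in\ZZ$.

\begin{Prop}\label{lines}
Let $L=\Lambda_{N\tau}$ and $\phi=\phi_{L,\delta_r\circ\lambda_\tau}$. Then $u_{C,\delta}(r,\tau)=J_{\eps_\tau}(\phi)$. Consequently
\begin{equation}\label{C}
J_L(\delta_r\circ\lambda_\tau)=u_{C,\delta}(r,\tau)^{e(\tau)}.
\end{equation}
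\end{Prop}

\begin{proof}
We may assume $r=1$, and we write $\eps=\eps_\tau$. The sector between $\eps^{-1}$ and $1$, with weight $12$ inside and $6$ on each edge, is
\[
W=6S(1,\eps^{-1})+6S(\eps^{-1},1)=12S(\eps^{-1},1)+6R(1)-6R(\eps^{-1}).
\]
By Lemma \ref{units}(1), $\eps$ preserves $\phi$. So the two rays cancel in $Z(\phi,W)$, and by Proposition \ref{formal}(2) also in $J(\phi,W)$. Thus $J(\phi,W)=J_\eps(\phi)$. We now compare $J(\phi,W)$ with $u_C$.

\emph{The integral.} For a test function $\psi$ with periods $w_1\in\QQ_{>0}$ and $w_2\in\QQ_{>0}\eps^{-1}$, let
\[
D(\psi)=\sum_{t_1,t_2\in\QQ/\ZZ}\psi(t_1w_1+t_2w_2)\wt B_1(t_1)\wt B_1(t_2).
\]
Since $\sum_{i\bmod n}\wt B_1(\frac{t+i}n)=\wt B_1(t)$, this does not depend on the choice of periods, and so it is linear in $\psi$. We have $B_1=\wt B_1+\frac12\one_\ZZ$ on $(0,1]$ and $B_1=\wt B_1-\frac12\one_\ZZ$ on $[0,1)$. For $\psi=\phi\one_U$, formula \eqref{sector} and Proposition \ref{integral} therefore give
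\[
Z(\psi,W)=12D(\psi)-3\psi(0).
\]
The last term vanishes when $U\subseteq O_p^\times$.

Identify $\QQ^2$ with $K$ by $(x,y)\mapsto fN(x-\tau y)$. This identifies $\XX$ with $O_p^\times$, and by \eqref{Ld} it turns $\phi$ into
\[
\sum_{d,j}n(d,j)\,\one_{\frac1{fd}\ZZ\times(\frac jf+\ZZ)}.
\]
Let $U$ be the ball in \eqref{mu}. As $n(d,p^kj)=n(d,j)$, we get $\phi\one_U=\sum n(d,j)\one_{P(d,j)}$ with
\[
P(d,j)=\Big(x_0+\frac{p^k}{fd}\ZZ\Big)\times\Big(y_0+\frac{p^kj}f+p^k\ZZ\Big).
\]
This set has the periods $w_1=\frac{p^k}{fd}(1,0)$ and $w_2=\frac{p^k}{fd}(a,c)$, which lie on the rays of $1$ and $\eps^{-1}$. Modulo these periods, its points are the $t_1w_1+t_2w_2$ with
\[
t_2=\frac{fd}c\Big(i+\frac{y_0}{p^k}+\frac jf\Big),\qquad t_1=\frac{fdx_0}{p^k}-at_2,\qquad i\bmod\frac c{fd}.
\]
Since $\wt B_1$ is odd, $Z(\phi\one_U,W)=12D(\phi\one_U)=\wt\mu_\delta(U)$. So the two measures agree. The integrands differ by the constant $fN$, which has no effect by Proposition \ref{formal}(1).

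\emph{The power of $p$.} Multiplication by $N\tau\gg0$ maps $-j+f\Lambda_{(N/d)\tau^*}$ onto
\[
-jN\tau+fN\tau\ZZ+\tfrac Nd\ZZ=L_d\cap\lambda_\tau^{-1}(j).
\]
By Lemmas \ref{units}(2) and \ref{signs}, $3\zeta^*=12Z(\phi,S(\eps^{-1},1))=Z(\phi,W)$, as required.
\end{proof}

\subsection{The reciprocity laws}

An id\`ele class acts on the invariants through a ray class group. So it acts as an integral ideal $\mk a$ of $\OO_K$, which we may take prime to $pfN$ and to the conductor of $\OO$. On $u_D$ the action replaces $\mk b$ by $\mk a\mk b$. Note that $h(\mk a\mk b)=h(\mk b)$.

For $u_C$ one attaches to $(r,\tau)$, with $1\le r\le f$, the ideal $r\Lambda_{\tau^*}^{-1}$, and multiplies its narrow ray class modulo $f$ by $\mk a$. Explicitly, $\mk a\star(r,\tau)$ is a pair $(r',\tau')$ with $\tau'\in\HH^\OO$ such that $r+f\mk a^{-1}\Lambda_{\tau^*}$ is a totally positive multiple of $r'+f\Lambda_{\tau'^*}$. Multiplying these cosets by $-N\tau$ and $-N\tau'$, the condition becomes
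\begin{equation}\label{star}
-rN\tau+\mk a^{-1}\Lambda_{fN\tau}=\alpha\,(-r'N\tau'+\Lambda_{fN\tau'})\quad\text{for some }\alpha\gg0 .
\end{equation}
Such a pair exists by Lemma \ref{realize}, applied to $\mk a^{-1}\Lambda_{fN\tau}\subseteq\mk a^{-1}\Lambda_{N\tau}$.

\begin{Prop}\label{recip}
Identify $L/fL$ with $\mk a^{-1}L/f\mk a^{-1}L$ by means of the inclusion $L\subseteq\mk a^{-1}L$. Then \eqref{D} and \eqref{C} remain true when $J_L$ is replaced by $J_{\mk a^{-1}L}$, the ideal $\mk b_v$ by $\mk a\mk b_v$, and the pair $(r,\tau)$ on the right by $\mk a\star(r,\tau)$.
\end{Prop}

\begin{proof}
For \eqref{D} this is the equality $z(\mk a^{-1}L)^{-1}=\mk a\mk b_v$.

For \eqref{C}, let $\lambda:L\to\ZZ/f\ZZ$ be any surjective linear form on an admissible lattice, with kernel $M$ and fibre $\lambda^{-1}(r)=z+M$. Since $[L:M]=f$ is prime to $pN$, the lattice $M$ is admissible, it has the same regular elements as $L$, and
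\begin{equation}\label{fibre}
\phi_{L,\delta_r\circ\lambda}=\sum_{d,j}n(d,j)\,\one_{(jz+M)\cap f^{-1}M_d}.
\end{equation}
So, among lattices with order $\OO$, the value $J_L(\delta_r\circ\lambda)$ depends only on the fibre $z+M$. The left side of \eqref{star} is the fibre over $r$ of $\lambda_\tau$ on $\mk a^{-1}\Lambda_{N\tau}$. The right side is $\alpha\lambda_{\tau'}^{-1}(r')$, and $\alpha$ is a unit at $p$ because both kernels are admissible. Hence
\[
J_{\mk a^{-1}\Lambda_{N\tau}}(\delta_r\circ\lambda_\tau)=J_{\Lambda_{N\tau'}}(\delta_{r'}\circ\lambda_{\tau'})=u_{C,\delta}(r',\tau')^{e(\tau')}.\qedhere
\]
\end{proof}

\begin{Rem}\label{conv}
We have fixed three normalizations of \cite{Ch10} as follows.
\begin{enumerate}
\item[(i)] That paper takes $\tau\mapsto\tau^*$ to preserve orientation, which is true exactly when $\Nm(\tau)>0$. We take $\tau\gg0$. This is achieved by adding an integer to $\tau$, which changes neither $\Lambda_{N\tau}$ nor $\lambda_\tau$. By the proof of Proposition \ref{lines}, the integral is unchanged and $\zeta^*$ is multiplied by the sign of the original $\Nm(\tau)$.
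\item[(ii)] In \cite[\S7.1]{Ch10} the $j$-th coset in Definition \ref{defD} is divided by an integer representing $j$. If $p\equiv1\pmod f$, this has no effect, by Proposition \ref{formal}(2). Otherwise a single coset need not have mass $0$ on $O_p^\times$, and the result could depend on the representative. We therefore do not divide.
\item[(iii)] The inverse of the ideal attached to $\rho$ is $\Lambda_{\rho^\sigma}$ in \cite[\S3]{Ch10}, but $\Lambda_\rho$ in the proof of Proposition 8.2 and in Proposition 10.2 there. We use $\Lambda_\rho$, which matches the integrand $x-\tau y$. The other choice replaces $\mk a$ by $\mk a^\sigma$ in \eqref{star}.
\end{enumerate}
\end{Rem}

\section{Norm formulas}

It remains to compare points and lines in a plane $V\simeq(\ZZ/f\ZZ)^2$.

\begin{Lemma}\label{radon}
There are integers $c_H$, indexed by the subgroups $H\subseteq V$ with $V/H$ cyclic, such that $\kappa\one_{\{0\}}=\sum_Hc_H\one_H$.
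\end{Lemma}

\begin{proof}
The identities for the primary parts of $V$ can be multiplied together, so let $f>1$ be a power of a prime $q$. The sum of all characters of $V$ is $f^2\one_{\{0\}}$. The sum over a cyclic group $C$ of characters is $|C|\one_{C^\perp}$, and $V/C^\perp$ is cyclic. Sorting the characters by the group they generate, we get
\[
f^2\one_{\{0\}}=\one_V+\sum_{C\ne1}\big(|C|\one_{C^\perp}-|C^q|\one_{(C^q)^\perp}\big).
\]
There are $q+1$ groups $C$ of order $q$, so the total coefficient of $\one_V$ is $-q$. All other coefficients are visibly multiples of $q$. Divide by $q$.
\end{proof}

Suppose $V=L/fL$, with $L$ admissible of order $\OO$. Each $H$ as above contains the kernel of a surjection $V\to\ZZ/f\ZZ$, because the cyclic group $H^\perp$ lies in a cyclic group of order $f$. By Lemma \ref{realize} we can therefore choose $\tau_H\in\HH^\OO$ and $w_H\gg0$ such that $L=w_H\Lambda_{N\tau_H}$ and such that the form $\lambda_H(x)=\lambda_{\tau_H}(x/w_H)$ on $V$ has its kernel inside $H$.

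Let $m$ be the order of the subgroup $\langle p\rangle$ of $(\ZZ/f\ZZ)^\times$.

\begin{Th}\label{precise}
Let $\delta$ be a good divisor.
\begin{enumerate}
\item[$(1)$] Let $(r,\tau)\in\ZZ/f\ZZ\times\HH^\OO$, $L=\Lambda_{N\tau}$ and $V=L/fL$. For $v\in V$, let $\delta^v$ be the good divisor equal to $\delta_r(\lambda_\tau(v))$ on $\langle p\rangle$ and to $0$ elsewhere. Then
\begin{equation}\label{F1}
u_{C,\delta}(r,\tau)^{me(\tau)}=\prod_{v\in V}u_{D,\delta^v}(\mk b_v)^{12h(\mk b_v)}.
\end{equation}
If $\delta$ is supported on $(\ZZ/f\ZZ)^\times$, then
\begin{equation}\label{F2}
u_{C,\delta}(r,\tau)^{e(\tau)}=\prod_{v\in V,\ \lambda_\tau(v)=r}u_{D,\delta}(\mk b_v)^{12h(\mk b_v)}.
\end{equation}
\item[$(2)$] Let $\mk b$ be as in Definition \ref{defD}, $L=\mk b^{-1}$ and $V=L/fL$. There are good divisors $\delta^H$ such that
\begin{equation}\label{F3}
u_{D,\delta}(\mk b)^{12\kappa h(\mk b)}=\prod_Hu_{C,\delta^H}(1,\tau_H)^{c_He(\tau_H)}.
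\end{equation}
If $\delta$ is supported on $(\ZZ/f\ZZ)^\times$, then
\begin{equation}\label{F4}
u_{D,\delta}(\mk b)^{12\kappa h(\mk b)}=\prod_H\ \prod_{r\in\lambda_H(1+H)}u_{C,\delta}(r,\tau_H)^{c_He(\tau_H)}.
\end{equation}
\item[$(3)$] The four formulas remain true when every ideal in them is multiplied by $\mk a$ and every pair is replaced by its image under $\mk a\,\star$.
\end{enumerate}
\end{Th}

\begin{proof}
Each formula is obtained by applying $J_L$ to an identity between good functions on $V$, and then using \eqref{D} and \eqref{C}.

Every good function $\theta$ satisfies
\[
m\theta=\sum_{v\in V}v_*\big(\theta(v)\one_{\langle p\rangle}\big),
\]
since the value of the right side at $x$ is $\sum_{j\in\langle p\rangle}\theta(j^{-1}x)$. Taking $\theta=\delta_r\circ\lambda_\tau$ gives \eqref{F1}.

If $\delta$ is supported on units and $\lambda$ is a surjective linear form on $V$, then
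\begin{equation}\label{linesum}
\delta_r\circ\lambda=\sum_{\lambda(v)=r}v_*\delta,
\end{equation}
since multiplication by a unit $j$ maps $\lambda^{-1}(r)$ bijectively onto $\lambda^{-1}(jr)$. This gives \eqref{F2}.

Next let $\theta=1_*\delta$ and $\theta_H(x)=\sum_{y\in H}\theta(x+y)$. By Lemma \ref{radon},
\[
\kappa\theta=\sum_Hc_H\theta_H .
\]
The function $\theta_H$ is good and is invariant under translation by $\ker\lambda_H$. So $\theta_H=\delta^H\circ\lambda_H$ for a good divisor $\delta^H$, which gives \eqref{F3}. If $\delta$ is supported on units, then $\theta_H=\sum_{v\in1+H}v_*\delta$, since both sides have the value $\sum_{j\,:\,x\in j+H}\delta(j)$ at $x$. The coset $1+H$ is a union of fibres of $\lambda_H$. Hence \eqref{linesum} gives $\theta_H=\sum_{r\in\lambda_H(1+H)}\delta_r\circ\lambda_H$, and \eqref{F4} follows.

For (3), apply $J_{\mk a^{-1}L}$ to the same identities and use Proposition \ref{recip}.
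\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\OO=\OO_K$ in Theorem \ref{precise}. All the integers $e(\tau)$ equal $1$ by Lemma \ref{units}(3), $m$ divides $\varphi(f)$, and $h(\mk a\mk b)=h(\mk b)$.
\end{proof}

\begin{Rem}
As stated in the introduction of \cite{Ch10}, the exponent $12$ does suffice if $u_C$ is allowed to be relative to $\ZZ+f\OO_K$. Indeed, let $\mk b\subseteq\OO_K$ be prime to $pfN$, and put $M=f\mk b^{-1}$ and $L=\ZZ+M$. Then $L$ is admissible with order $\ZZ+f\OO_K$, and $1$ generates $L/M\simeq\ZZ/f\ZZ$. Lemma \ref{realize} gives $1+M=w\lambda_\rho^{-1}(r)$ with $r$ a unit. Both $\eps_\rho$ and $\eps_{\mk b}$ generate the group of totally positive units preserving $1+M$. By \eqref{D0}, \eqref{fibre} and Proposition \ref{lines}, $u_{D,\delta}(\mk b)^{12}=u_{C,\delta}(r,\rho)$.
\end{Rem}

\section{A counterexample to the exponent $12$}

\begin{proof}[Proof of Theorem \ref{counter}]
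In $K=\QQ(\sqrt2)$ the primes $5$ and $11$ are inert and $31$ splits. Let $\delta(1)=[31]-31[1]$, and let $\delta(j)=0$ for $j\ne1$. This is a good divisor because $11\equiv1\pmod5$, and $u=u_{D,\delta}(\OO_K)$. As $\delta(1)$ generates $\Delta$, every good divisor is an integral combination of the $\delta_j$. So it is enough to treat the invariants $u_{C,\delta}(r,\tau)$ for this one $\delta$.

The narrow class number of $K$ is $1$, and the totally positive units are generated by $3+2\sqrt2$. Its cube is $99+70\sqrt2\equiv-1\pmod5$. It thus has order $6$ in $\FF_{25}^\times$ and generates the kernel of the norm to $\FF_5^\times$. Hence the norm identifies the narrow ray class group modulo $5$ with $\FF_5^\times$.

For a character $\psi$ of $\FF_5^\times$ we have $L(\psi\circ\Nm,s)=L(\psi,s)L(\psi\chi_8,s)$, where $\chi_8$ is the character of $K$. This vanishes at $0$ if $\psi$ is even. The odd characters are the one with $\psi(2)=i$ and its conjugate. For the former,
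\[
L(\psi,0)=-\frac15\sum_{a=1}^{5}a\psi(a)=\frac{3+i}5,\qquad
L(\psi\chi_8,0)=-\frac1{40}\sum_{a=1}^{40}a\psi(a)\chi_8(a)=2i .
\]
The partial zeta function of the class $a\in\FF_5^\times$ therefore has the value $\zeta_a=\frac12\operatorname{Re}\big(\overline{\psi(a)}\,\frac{-2+6i}5\big)$ at $0$. That is,
\[
(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=\tfrac15(-1,3,-3,1).
\]

The class of $\mk N^\sigma$ is trivial, since $31\equiv1\pmod5$. So if $\mk b$ has norm $a\not\equiv0$ modulo $5$, Definition \ref{defD} gives $\ord_pu_{D,\delta}(\mk b)=(1-31)\zeta_a$. For $a=1,2,3,4$ this equals $6,-18,18,-6$. If $5$ divides $\mk b$, the valuation is $(1-31)\zeta_K(0)=0$. In particular $\ord_p(u)=6$, and in all cases
\[
h(\mk b)\ord_pu_{D,\delta}(\mk b)\equiv\Nm(\mk b)\pmod5 .
\]

Now let $\tau\in\HH^{\OO_K}$, and write $\Lambda_{N\tau}=w\OO_K$ with $w\gg0$. By \eqref{F2},
\[
\ord_pu_{C,\delta}(r,\tau)\equiv12\sum_{\lambda_\tau(v)=r}\Nm(v/w)\pmod5 .
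\]
The sum runs over a line in $\FF_5^2$, on which the norm is a polynomial of degree at most $2$ in a parameter $t\in\FF_5$. The sums of $1$, $t$ and $t^2$ over $\FF_5$ all vanish. Hence $5$ divides $\ord_pu_{C,\delta}(r,\tau)$. By Remark \ref{conv}(i), this also holds when $\tau$ is not totally positive.

If $u^{12k}$ lies in the group generated by the $u_C$, then $5$ divides $72k$, so $5\mid k$. The converse is Theorem \ref{main}(2).
\end{proof}

\begin{Rem}
The argument offered for (B) is the second formula of \cite[Corollary 10.1]{Ch10}. It sets $\tau=\rho^*$ with $\rho$ relative to $\OO_K$. The invariant $u_D$ in that formula is then relative to $\ZZ+f\OO_K$, so the formula does not have the shape that (B) requires.
\end{Rem}

\begin{Rem}
When $\delta$ is not supported on units, the change of divisor in \eqref{F1} cannot be avoided in general. Take $K=\QQ(\sqrt2)$, $(p,f,N)=(13,3,7)$, and $\delta$ supported at $1$ with value $[7]-7[1]$. As above, the norm identifies the narrow ray class group with $\FF_3^\times$, and $\zeta_1=-\zeta_2=\frac12L(\chi_{-3},0)L(\chi_{-24},0)=\frac13$. By \eqref{F2}, the invariant $u_{C,\delta_0}(1,\tau)=u_{C,\delta}(0,\tau)$ has valuation $\pm48$. But the valuation of every $u_{D,\delta_0}(\mk b)$ is a multiple of $\zeta_K(0)=0$.
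\end{Rem}

\end{document}
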